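\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\A}{\mathsf A}
\newcommand{\Pj}{\mathsf P}
\newcommand{\cF}{\mathbf c_\F}
\newcommand{\oi}{\omega^{\rm i}}
\newcommand{\psii}{\psi^{\rm i}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Regular vorticity solutions and palinstrophy decay]{A short proof of
global regularity and palinstrophy decay for the 2D vorticity equation in a
bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

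\begin{document}

\begin{abstract}
Lequeurre and Munnier proved that the planar Navier-Stokes equations in
vorticity form, set in a bounded, possibly multiply connected domain with
no-slip walls, have a unique global regular solution for every admissible
initial vorticity in $H^1$, and that the palinstrophy of this solution decays
exponentially. We derive their theorem from two elementary inequalities. The
first says that the flow is a contraction once distances are weighted by an
exponential of the kinetic energy. The second says that, for the Galerkin
approximations, the palinstrophy is comparable from above and from below to the
squared norm of the time derivative of the velocity. No theory of weak or strong
solutions, no enstrophy estimate and no fixed point argument is needed. The
resulting bound is explicit, and a few more lines give the optimal decay rate.
\end{abstract}

\maketitle
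\tableofcontents

\section{Introduction}

The global solvability of the planar Navier-Stokes (NS) equations in a bounded
domain goes back to Ladyzhenskaya \cite{Lad} and to Lions and Prodi \cite{LP},
who worked with the velocity field. The vorticity $\omega$ obeys a scalar
advection-diffusion equation, which looks simpler, but it has no local boundary
condition on a no-slip wall. Quartapelle and Valz-Gris \cite{QV} observed that it
is instead orthogonal to harmonic functions. This point of view was developed by
Guermond and Quartapelle \cite{GQ}, and Maekawa \cite{Mae} studied an equivalent
nonlinear boundary condition.

Lequeurre and Munnier \cite{LM} built a scale of Hilbert spaces on this
orthogonality relation. Their work culminates in \cite[Theorem 8.6]{LM}: an
admissible initial vorticity in $H^1$ generates a unique global solution, for
which the vorticity equation holds in $L^2$ and the palinstrophy
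$\|\nabla\omega\|_{L^2}^2$ decays exponentially. Their proof constructs weak
solutions first, then strong solutions by a fixed point argument. The equation
is next split into a parabolic and an elliptic part by means of the harmonic
Bergman projection. A five-step {\it a priori} estimate and a second fixed point
argument complete the proof.

Results of the same kind can be assembled from the classical theory in primitive
variables. Following Ladyzhenskaya, one estimates $\partial_tu$ and treats the
equation as a stationary Stokes system at each time. In the account of Temam
\cite[Chap.~III, Theorems 3.5 and 3.6]{Tem}, this is done after the construction
of weak solutions, and the $H^2$ bound on $u$ comes from a bootstrap in the $L^p$
theory of the Stokes system. Heywood \cite{Hey} obtains such bounds directly on
spectral Galerkin approximations. Exponential decay for large time was
established by Gerhardt \cite{Ger}, and its exact rate by Foias and Saut
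\cite{FS}. The estimates closest to ours are those of Danchin \cite{Dan}. He
bounds the time derivatives of $u$ with the energy method and Ladyzhenskaya's
inequality alone, and deduces an $H^2$ bound by absorption
\cite[Remark 2.1]{Dan}.

The aim of this paper is to prove \cite[Theorem 8.6]{LM} in full with as little
machinery as possible. The idea of estimating the time derivative is
Ladyzhenskaya's, and distances with exponential weights are familiar from the
work of Hairer and Mattingly \cite{HM} on the stochastic NS equations. Our
contribution is to reduce the whole theorem to one differential inequality and
one algebraic inequality. The latter is a two-sided, homogeneous form of the
absorption argument just mentioned. Together they provide a Lyapunov function
that is comparable to the palinstrophy, and existence, uniqueness and decay
follow at once. We use the notation of \cite{LM}, but the proof uses none of its
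results.

\section{General settings}

The fluid fills a bounded connected open set $\F\subset\mathbb R^2$. Its boundary
$\Sigma$ consists of disjoint Jordan curves: an outer one $\Sigma^+$ and
$N\ge0$ inner ones $\Sigma_1^-,\dots,\Sigma_N^-$. As in \cite[Section 8]{LM},
these curves are of class $\mathcal C^{3,1}$. We write $n$ for the outer unit
normal, $\nabla^\perp=(-\partial_2,\partial_1)$, and $(\cdot,\cdot)$ and
$\|\cdot\|$ for the scalar product and the norm of $L^2(\F)$. The viscosity
$\nu>0$ is fixed, and $\cF$ denotes constants that depend on $\F$ only.

\subsection{The vorticity equation}
Given $T>0$, we consider the system
\begin{subequations}\label{NS}
\begin{alignat}{2}
\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega&=0
 &\qquad&\text{in }(0,T)\times\F,\label{NSa}\\
\int_{\Sigma_j^-}\frac{\partial\omega}{\partial n}\ds&=0
 &&\text{on }(0,T),\quad j=1,\dots,N,\label{NSb}\\
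\omega(0)&=\oi&&\text{in }\F.
\end{alignat}
\end{subequations}
Here $\omega=\Delta\psi$ and $u=\nabla^\perp\psi$, where the stream function
$\psi$ and its gradient vanish on $\Sigma^+$, and $\nabla\psi$ vanishes on every
$\Sigma^-_j$. In \cite{LM}, the equations \eqref{NSa}--\eqref{NSb} are written as
a parabolic-elliptic system. Appendix~\ref{app} checks that the two forms are
equivalent.

\subsection{Outline of the argument}
Let $r=\kappa\|u\|/\nu$ be the Reynolds number, where $\kappa$ is a suitable
constant. For two solutions $u$ and $\tilde u$, the quantity
$e^{r^2/2}\|u-\tilde u\|^2$ decays exponentially. This gives uniqueness. Taking
for $\tilde u$ a time translate of $u$, we see that
\[
\mathcal L=e^{r^2/2}\|\partial_tu\|^2
\]
decays as well. Now let $X$ be $\nu$ times the norm of the vorticity in the
natural $H^1$-type space, and let $Y=\|\partial_tu\|$. The equation itself yields
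\[
X^2+Y^2\le(2+r^2)XY .
\]
Since $r$ is nonincreasing, the ratio of $X$ to $Y$ is bounded above and below
for all time. One bound controls $\mathcal L(0)$ by the data, and the other
transfers the decay of $\mathcal L$ to the palinstrophy. We carry this out on
Galerkin approximations, and the bounds are strong enough to pass to the limit
with the Arzel\`a-Ascoli theorem.

Besides the Sobolev and Rellich embeddings, we use three textbook facts, none of
which involves the NS equations.
\begin{enumerate}
\item[(F1)] Ladyzhenskaya's inequality:
$\|f\|_{L^4}^2\le\cF\|f\|\,\|f\|_{H^1}$ for $f\in H^1(\F)$.
\item[(F2)] Biharmonic regularity \cite[Chap.~I, Theorem 1.11]{GR}: if
$m\in\{1,2\}$, $\phi\in H^2_0(\F)$ and $\Delta^2\phi\in H^{m-2}(\F)$, then
$\phi\in H^{m+2}(\F)$ and
$\|\phi\|_{H^{m+2}}\le\cF\|\Delta^2\phi\|_{H^{m-2}}$.
\item[(F3)] The inclusion
$L^2(0,T;H^2(\F))\cap H^1(0,T;L^2(\F))\subset\mathcal C([0,T];H^1(\F))$, which is
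\cite[Chap.~1, Theorem 3.1]{LiM} after extension to $\mathbb R^2$.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:stokes} introduces the function spaces and restates (F2) in
terms of them. The advection term is estimated in Section~\ref{sec:NS}, where the
contraction inequality is derived. The theorem is stated and proved in
Section~\ref{sec:main}, which ends with the optimal decay rate.

\section{Stokes operator}\label{sec:stokes}

\subsection{Function spaces}
The stream functions belong to the spaces
\begin{align*}
S_0&=\{\psi\in H^1(\F):\ \psi=0\text{ on }\Sigma^+,\ \psi\text{ is constant on
each }\Sigma_j^-\},&(\psi,\theta)_{S_0}&=(\nabla\psi,\nabla\theta),\\
S_1&=\{\psi\in S_0\cap H^2(\F):\ \partial\psi/\partial n=0\text{ on }\Sigma\},
&(\psi,\theta)_{S_1}&=(\Delta\psi,\Delta\theta).
\end{align*}
For $\psi\in S_1$, the gradient $\nabla\psi$ lies in $H^1_0$, so that
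$\|D^2\psi\|=\|\Delta\psi\|$. By Poincar\'e's inequality, the norms of $S_0$ and
$S_1$ are equivalent to those of $H^1$ and $H^2$. Fix smooth functions $\eta_j$,
equal to $1$ near $\Sigma_j^-$ and to $0$ near the rest of $\Sigma$. Then
\[
S_0=H^1_0(\F)\oplus\operatorname{span}\{\eta_j\},\qquad
S_1=H^2_0(\F)\oplus\operatorname{span}\{\eta_j\},
\]
and the inclusion $S_1\subset S_0$ is dense and compact.

By the spectral theorem, $S_0$ has an orthonormal basis $(e_k)_{k\ge1}$ of
elements of $S_1$ such that $(e_k,\theta)_{S_1}=\lambda_k(e_k,\theta)_{S_0}$ for
all $\theta\in S_1$, with $0<\lambda_1\le\lambda_2\le\dots\to\infty$. For
$m=0,1$ we have
\[
\|\psi\|_{S_m}^2=\sum_k\lambda_k^m(\psi,e_k)_{S_0}^2 .
\]
The same formula with $m=2$ defines a space $S_2$, compactly embedded in $S_1$.
The Stokes operator is the isometry $\A:S_2\to S_0$ given by
$\A e_k=\lambda_ke_k$. For $\psi\in S_1$ and $g\in S_0$,
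\begin{equation}\label{A}
\psi\in S_2\text{ and }\A\psi=g\quad\Longleftrightarrow\quad
(\psi,\theta)_{S_1}=(g,\theta)_{S_0}\quad\text{for all }\theta\in S_1 .
\end{equation}

We turn to the vorticity spaces. The space $V_0=\Delta S_1$ is closed in
$L^2(\F)$. Its orthogonal complement $\mathfrak H$ consists of the harmonic
functions $h\in L^2(\F)$ whose fluxes $-(h,\Delta\eta_j)$ through the curves
$\Sigma_j^-$ vanish. Let $\Pj$ and $\Pj^\perp$ be the orthogonal projections onto
$V_0$ and $\mathfrak H$. An integration by parts gives
\begin{equation}\label{P}
(\Pj g,\Delta\theta)=(g,\Delta\theta)=-(g,\theta)_{S_0}
\qquad\text{for all }g\in S_0,\ \theta\in S_1 .
\end{equation}
In particular, $\Pj$ is injective on $S_0$. As in \cite{LM}, we set
\[
V_1=\Pj S_0,\qquad\|\Pj g\|_{V_1}=\|g\|_{S_0},\qquad
\lambda_\F=\min_{\omega\in V_1\setminus\{0\}}
\frac{\|\omega\|_{V_1}^2}{\|\omega\|^2},
\]
and we let $V_{-1}$ be the dual of $V_1$, with $V_0$ as pivot space.

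\begin{lemma}\label{dict}
The Laplacian is an isometry from $S_1$ onto $V_0$ and from $S_2$ onto $V_1$, and
it extends to an isometry from $S_0$ into $V_{-1}$. Consequently,
$\lambda_\F=\lambda_1$.
\end{lemma}

\begin{proof}
The first claim is the definition of $V_0$. By \eqref{P}, the right-hand
condition in \eqref{A} means that $\Delta\psi=-\Pj g$, which proves the second
claim. For $\psi\in S_1$, the same identity gives
$(\Delta\psi,\Pj g)=-(\psi,g)_{S_0}$ for all $g\in S_0$, whence
$\|\Delta\psi\|_{V_{-1}}=\|\psi\|_{S_0}$.
\end{proof}

\subsection{Elliptic regularity}
Let $D$ be the closed subspace of $H^2(\F)$ formed by the functions of
$V_0\cap H^2(\F)$ that satisfy the flux conditions \eqref{NSb}.

\begin{lemma}\label{ell}
The following assertions hold.
\begin{enumerate}
\item $\|\psi\|_{H^3}\le\cF\|\psi\|_{S_2}$ for all $\psi\in S_2$. Moreover,
$V_1=V_0\cap H^1(\F)$, and the norm of $V_1$ is equivalent to that of $H^1(\F)$.
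\item For $\omega\in V_0$ and $f\in L^2(\F)$,
\[
\omega\in D\text{ and }\Delta\omega=f\quad\Longleftrightarrow\quad
(\omega,\Delta\theta)=(f,\theta)\quad\text{for all }\theta\in S_1,
\]
and in that case $\|\omega\|_{H^2}\le\cF\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi\in S_1$, apply (F2) to $\psi-\sum_j\psi|_{\Sigma_j^-}\,\eta_j$. Whenever
the right-hand side is finite, we obtain
\begin{equation}\label{reg}
\|\psi\|_{H^{m+2}}\le\cF\big(\|\Delta^2\psi\|_{H^{m-2}}+\|\psi\|_{S_1}\big),
\qquad m=1,2 .
\end{equation}

(1) If $\psi\in S_2$, then $\Delta^2\psi=-\Delta\A\psi$ by \eqref{A}, and
\eqref{reg} with $m=1$ gives the bound. Conversely, if $\psi\in S_1$ and
$\omega=\Delta\psi\in H^1(\F)$, then
$(\psi,\theta)_{S_1}=-(\nabla\omega,\nabla\theta)$ for all $\theta\in S_1$. By
Riesz's theorem in $S_0$ and \eqref{A}, we get $\psi\in S_2$ and
$\|\psi\|_{S_2}\le\|\nabla\omega\|$. Lemma~\ref{dict} completes the proof of (1).

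(2) For $\omega\in H^2(\F)$ and $\theta\in S_1$, Green's formula reads
\[
(\Delta\omega,\theta)=(\omega,\Delta\theta)
+\sum_j\theta|_{\Sigma_j^-}\int_{\Sigma_j^-}\frac{\partial\omega}{\partial n}\ds .
\]
This proves the direct implication. For the converse, write $\omega=\Delta\psi$
with $\psi\in S_1$. Then $\Delta^2\psi=f$, and the choice $\theta=\psi$ gives
$\|\psi\|_{S_1}\le\cF\|f\|$. Hence $\|\omega\|_{H^2}\le\cF\|f\|$ by \eqref{reg}
with $m=2$. Green's formula with $\theta=\eta_j$ shows that the fluxes vanish.
\end{proof}

\section{Navier-Stokes equations for the stream function}\label{sec:NS}

\subsection{Estimates for the advection term}
For $\psi,\theta\in S_1$, with $\omega=\Delta\psi$ and $u=\nabla^\perp\psi$,
define
\[
b(\psi,\theta)=\int_\F\omega\,u\cdot\nabla\theta\dx .
\]
Since $H^1\subset L^4$, the quadratic map $\psi\mapsto\omega u$ is continuous from
$S_1$ into $L^{4/3}$ and, by Lemma~\ref{ell}, from $S_2$ into $L^2$. So $b$ is
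continuous on $S_1\times S_1$, and there is a continuous map
$\varLambda:S_2\to S_0$ such that
$b(\psi,\theta)=(\varLambda(\psi),\theta)_{S_0}$ for $\psi\in S_2$. Note that
$b(\psi,\psi)=0$, because $\nabla^\perp\psi\cdot\nabla\psi=0$.

\begin{lemma}\label{nl}
There is a constant $\kappa>0$, depending only on $\F$, such that
\begin{subequations}
\begin{alignat}{2}
|b(\psi,\chi)-b(\tilde\psi,\chi)|
&\le\kappa\|\psi\|_{S_1}\|\chi\|_{S_0}\|\chi\|_{S_1}
&\qquad&\text{for }\psi,\tilde\psi\in S_1,\ \chi=\psi-\tilde\psi,\label{nl1}\\
\|\varLambda(\psi)\|_{S_0}^2
&\le\kappa^2\|\psi\|_{S_0}\|\psi\|_{S_1}^2\|\psi\|_{S_2}
&&\text{for }\psi\in S_2 .\label{nl2}
\end{alignat}
\end{subequations}
\end{lemma}

\begin{proof}
Since $\nabla^\perp\tilde\psi\cdot\nabla\chi=u\cdot\nabla\chi$, the difference in
\eqref{nl1} equals
\[
\int_\F\Delta\chi\;u\cdot\nabla\chi\dx
=-\sum_{i,j}\int_\F\partial_i\chi\,\partial_iu_j\,\partial_j\chi\dx
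-\frac12\int_\F u\cdot\nabla|\nabla\chi|^2\dx .
\]
There is no boundary term because $\nabla\chi\in H^1_0$, and the last integral
vanishes because $\nabla\cdot u=0$. What remains is bounded by
$\|\psi\|_{S_1}\|\nabla\chi\|_{L^4}^2$, and (F1) gives \eqref{nl1}. Next,
$\|\varLambda(\psi)\|_{S_0}^2\le\|u\|_{L^4}^2\|\omega\|_{L^4}^2$, so \eqref{nl2}
follows from (F1) and Lemma~\ref{ell}(1).
\end{proof}

\subsection{The contraction inequality}
The next definition covers both the equation and its Galerkin approximations.

\begin{definition}
Let $E$ be a closed subspace of $S_1$. An {\it $E$-solution} is a function
$\psi\in H^1(0,T;E)$ such that, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{weak}
(\partial_t\psi,\theta)_{S_0}+\nu(\psi,\theta)_{S_1}+b(\psi,\theta)=0
\qquad\text{for all }\theta\in E .
\end{equation}
Its Reynolds number is $r(t)=\kappa\|\psi(t)\|_{S_0}/\nu$.
\end{definition}

\begin{lemma}\label{contr}
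Let $\psi$ and $\tilde\psi$ be $E$-solutions, let $\chi=\psi-\tilde\psi$, and let
$r$ be the Reynolds number of $\psi$. Then $r$ is nonincreasing and
\begin{equation}\label{eq:contr}
\ddt\Big(e^{r^2/2}\|\chi\|_{S_0}^2\Big)+\nu e^{r^2/2}\|\chi\|_{S_1}^2\le0
\qquad\text{a.e.\ on }(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Set $a=\kappa\|\psi\|_{S_1}$. The choice $\theta=\psi$ in \eqref{weak} gives the
energy identity
\begin{equation}\label{energy}
(\partial_t\psi,\psi)_{S_0}=-\nu\|\psi\|_{S_1}^2,\qquad\text{that is,}\qquad
\ddt\frac{r^2}{2}=-\frac{a^2}{\nu}.
\end{equation}
Subtract the equations for $\psi$ and $\tilde\psi$, choose $\theta=\chi$ and use
\eqref{nl1}:
\begin{equation}\label{diff}
\ddt\|\chi\|_{S_0}^2+2\nu\|\chi\|_{S_1}^2\le2a\|\chi\|_{S_0}\|\chi\|_{S_1}.
\end{equation}
The right-hand side is at most
$\nu\|\chi\|_{S_1}^2+(a^2/\nu)\|\chi\|_{S_0}^2$. Multiplying by $e^{r^2/2}$ and
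using \eqref{energy}, we obtain \eqref{eq:contr}.
\end{proof}

\section{Regular vorticity solutions}\label{sec:main}

\subsection{Existence, uniqueness and decay}
The solution space of \cite{LM} is
\[
\Omega(T)=L^2(0,T;H^2(\F))\cap H^1(0,T;V_0)\cap\mathcal C([0,T];V_1)
\cap\mathcal C^1([0,T];V_{-1}).
\]

\begin{theorem}\label{main}
For every $T>0$ and every $\oi\in V_1$, System \eqref{NS} has a unique solution
$\omega$ in $\Omega(T)$. With $R=\kappa\|\oi\|_{V_{-1}}/\nu$, this solution
satisfies
\begin{equation}\label{decay}
\|\omega(t)\|_{V_1}\le(2+R^2)^2e^{R^2/4}\,\|\oi\|_{V_1}\,
e^{-\frac12\nu\lambda_\F t}\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

\begin{rem}
This is \cite[Theorem 8.6]{LM}, with an explicit constant that does not depend on
$T$. The constant is linear in $\|\oi\|_{V_1}$ and of order
$\exp(\mathbf cR^2)$ in the Reynolds number, whereas the proof in \cite{LM} gives
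$\exp(\mathbf cR^4)$. By Lemma~\ref{ell}(1), the palinstrophy is at most
$\cF\|\omega\|_{V_1}^2$.
\end{rem}

Write $\oi=\Delta\psii$ with $\psii\in S_2$. Let $\Pi_m$ be the orthogonal
projection of $S_0$ onto $E_m=\operatorname{span}\{e_1,\dots,e_m\}$. The
$E_m$-solution $\psi_m$ starting from $\Pi_m\psii$ solves the ordinary
differential equation
\begin{equation}\label{gal}
\partial_t\psi_m+\nu\A\psi_m=-\Pi_m\varLambda(\psi_m).
\end{equation}
The vector field is polynomial and the Reynolds number stays below $R$. Therefore
$\psi_m$ exists and is smooth on $[0,\infty)$. The following lemma contains all
the {\it a priori} estimates that we need.

\begin{lemma}\label{apriori}
For all $m\ge1$ and $t\ge0$,
\begin{subequations}
\begin{align}
\|\psi_m(t)\|_{S_2}&\le(2+R^2)^2e^{R^2/4}\,\|\psii\|_{S_2}\,
e^{-\frac12\nu\lambda_\F t},\label{ap1}\\
\int_0^\infty\|\partial_t\psi_m\|_{S_1}^2\dt
&\le\nu(2+R^2)^2e^{R^2/2}\,\|\psii\|_{S_2}^2 .\label{ap2}
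\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
We drop the index $m$ and set $X=\nu\|\psi\|_{S_2}$ and
$Y=\|\partial_t\psi\|_{S_0}$.

\medskip\noindent{\bf First step:} {\it $X$ and $Y$ are comparable.}
By \eqref{gal}, $|X-Y|\le\|\varLambda(\psi)\|_{S_0}$. By \eqref{energy},
$\nu\|\psi\|_{S_1}^2\le Y\|\psi\|_{S_0}$. Inserting both in \eqref{nl2}, we find
\[
(X-Y)^2\le\kappa^2\|\psi\|_{S_0}\cdot\frac{Y\|\psi\|_{S_0}}{\nu}\cdot\frac X\nu
=r^2XY .
\]
Thus $X^2+Y^2\le(2+R^2)XY$, and so at every time
\begin{equation}\label{XY}
X\le(2+R^2)Y\qquad\text{and}\qquad Y\le(2+R^2)X .
\end{equation}

\medskip\noindent{\bf Second step:} {\it $Y$ decays.}
Apply \eqref{eq:contr} with $\tilde\psi=\psi(\cdot+h)$, divide by $h^2$ and let
$h\to0^+$. Since $\psi$ is smooth, the function $\mathcal L=e^{r^2/2}Y^2$
satisfies
\[
\mathcal L'+\nu e^{r^2/2}\|\partial_t\psi\|_{S_1}^2\le0 .
\]
As $\|\partial_t\psi\|_{S_1}^2\ge\lambda_\F Y^2$ and $e^{r^2/2}\ge1$, it follows
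that
\[
Y(t)^2\le\mathcal L(0)e^{-\nu\lambda_\F t}\qquad\text{and}\qquad
\nu\int_0^\infty\|\partial_t\psi\|_{S_1}^2\dt\le\mathcal L(0).
\]
The second inequality in \eqref{XY} gives
$\mathcal L(0)\le e^{R^2/2}(2+R^2)^2\nu^2\|\psii\|_{S_2}^2$, whence \eqref{ap2}.
The first one then gives \eqref{ap1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\psi\in H^1(0,T;S_1)$ and a.e.\ $t$ such that $\psi(t)\in S_2$, an
integration by parts yields
\[
(\partial_t\omega+u\cdot\nabla\omega,\theta)
=-(\partial_t\psi,\theta)_{S_0}-b(\psi,\theta)\qquad\text{for all }\theta\in S_1 .
\]
At such a time, \eqref{weak} with $E=S_1$ can therefore be written as
\begin{equation}\label{link}
\nu(\omega,\Delta\theta)=(\partial_t\omega+u\cdot\nabla\omega,\theta)
\qquad\text{for all }\theta\in S_1 .
\end{equation}
Here $u\cdot\nabla\omega\in L^2$, because $u\in H^2\subset L^\infty$. By
Lemma~\ref{ell}(2), identity \eqref{link} is equivalent to $\omega\in H^2(\F)$
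together with \eqref{NSa}--\eqref{NSb}.

\medskip\noindent{\bf First step:} {\it Uniqueness.}
The stream function of a solution in $\Omega(T)$ is thus an $S_1$-solution. By
Lemma~\ref{contr}, it is determined by its initial value.

\medskip\noindent{\bf Second step:} {\it Existence and decay.}
By Lemma~\ref{apriori}, the sequence $(\psi_m)$ is bounded in
$\mathcal C([0,T];S_2)$ and in $H^1(0,T;S_1)$. By the Arzel\`a-Ascoli theorem, a
subsequence converges to some $\psi$ in $\mathcal C([0,T];S_1)$, and also weakly
in $H^1(0,T;S_1)$. Since $b$ is continuous, we can pass to the limit in
\eqref{weak} for each $\theta=e_k$. These functions span a dense subspace of
$S_1$, so $\psi$ is an $S_1$-solution, and $\psi(0)=\psii$. By Fatou's lemma,
$\psi(t)$ satisfies \eqref{ap1} for every $t$. In view of Lemma~\ref{dict}, this
is \eqref{decay} for $\omega=\Delta\psi$.

\medskip\noindent{\bf Third step:} {\it Regularity.}
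We know that $\omega\in H^1(0,T;V_0)$ and, by Lemma~\ref{ell}(1), that $\psi$ is
bounded in $H^3(\F)$. Hence $\partial_t\omega+u\cdot\nabla\omega$ lies in
$L^2(0,T;L^2(\F))$. By \eqref{link} and Lemma~\ref{ell}(2), $\omega$ belongs to
$L^2(0,T;H^2(\F))$ and solves \eqref{NS}. Then (F3) and Lemma~\ref{ell}(1) give
$\omega\in\mathcal C([0,T];V_1)$, that is, $\psi\in\mathcal C([0,T];S_2)$.
Finally, $\partial_t\psi=-\nu\A\psi-\varLambda(\psi)$ is continuous with values
in $S_0$, so $\omega\in\mathcal C^1([0,T];V_{-1})$ by Lemma~\ref{dict}.
\end{proof}

\subsection{The optimal decay rate}
This subsection is a complement and is not needed for Theorem~\ref{main}. A more
careful use of \eqref{diff} removes the factor $\frac12$ from the exponent. The
rate obtained is the one expected from \cite{FS}, here with an explicit constant
valid from $t=0$.

\begin{prop}
The solution of Theorem~\ref{main} satisfies
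\[
\|\omega(t)\|_{V_1}\le(2+R^2)^2e^{R+R^2/8}\,\|\oi\|_{V_1}\,e^{-\nu\lambda_\F t}
\qquad\text{for all }t\in[0,T].
\]
\end{prop}

\begin{proof}
It is enough to treat a Galerkin solution $\psi$ that is not identically zero. It
never vanishes, by uniqueness for \eqref{gal}. From \eqref{energy},
\[
\frac{a^2}{\nu}=-rr'\qquad\text{and}\qquad
-r'=a\,\frac{\|\psi\|_{S_1}}{\|\psi\|_{S_0}}\ge a\sqrt{\lambda_\F}.
\]
As in Lemma~\ref{apriori}, inequality \eqref{diff} holds with $\partial_t\psi$ in
place of $\chi$. Writing $\|\partial_t\psi\|_{S_1}=\sqrt{\lambda_\F}\,Y+d$ with
$d\ge0$, we obtain
\begin{align*}
(Y^2)'+2\nu\lambda_\F Y^2
&\le2a\sqrt{\lambda_\F}\,Y^2+2aYd-2\nu d^2\\
&\le\Big(2a\sqrt{\lambda_\F}+\frac{a^2}{2\nu}\Big)Y^2
\le-\Big(2r+\frac{r^2}{4}\Big)'Y^2 .
\end{align*}
Hence $Y(t)\le e^{R+R^2/8}e^{-\nu\lambda_\F t}Y(0)$, and we conclude with
\eqref{XY}.
\end{proof}

In the unit disk, $\sqrt{\lambda_\F}$ is the first positive zero of the Bessel
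function $J_1$ (see \cite[\S3.4]{LM}), and
$e^{-\nu\lambda_\F t}J_0(\sqrt{\lambda_\F}\,|x|)$ is an exact solution of
\eqref{NS}. So the rate cannot be improved in general.

\section{Concluding remarks}
A direct estimate of $\frac{\rm d}{{\rm d}t}\|\nabla\omega\|^2$ runs into boundary
terms, and \cite{LM} handles them by isolating the harmonic part of
$\Delta\omega$. In the proof above, the palinstrophy is never differentiated. It
is replaced by the comparable quantity $\mathcal L$, whose derivative involves
only test functions with vanishing gradient on the wall. The parabolic-elliptic
structure found in \cite{LM} is then a consequence of the theorem, as the
appendix shows. Like \cite[Theorem 8.6]{LM}, our result concerns homogeneous
boundary conditions and no source term. We have not revisited the parts of
\cite{LM} that deal with boundary data and with the pressure.

\appendix
\section{The parabolic-elliptic form of the equation}\label{app}
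In \cite{LM}, the unknown is decomposed as $\omega=\omega_0+\omega_{\mathfrak B}$,
with $\omega_0(t)$ in $V_2=\Pj S_1$ and $\omega_{\mathfrak B}(t)$ in
$\mathfrak B_V=\{\omega\in D:\Delta\omega\in\mathfrak H\}$. Functions in $L^2(\F)$
are regarded there as linear forms on $V_1$. With this identification, the space
$H^2_V$ of \cite{LM} is $H^2(\F)$, the operators $\mathsf A_2^V$ and
$\bar{\mathsf A}_2^V$ act as $-\Delta$, and the equations of
\cite[Theorem 8.6]{LM} are
\begin{equation}\label{split}
\partial_t\omega_0-\nu\Delta\omega_0
=-\Pj(u\cdot\nabla\omega)-\partial_t\omega_{\mathfrak B},\qquad
\nu\Delta\omega_{\mathfrak B}=\Pj^\perp(u\cdot\nabla\omega).
\end{equation}

\begin{prop}
We have $D=V_2\oplus\mathfrak B_V$. A function $\omega\in\Omega(T)$ solves
\eqref{NSa}--\eqref{NSb} if and only if it takes its values in $D$ for a.e.\ $t$
and solves \eqref{split}. In that case, $\omega_0$ and $\omega_{\mathfrak B}$
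both belong to $H^1(0,T;V_0)$.
\end{prop}

\begin{proof}
By Lemma~\ref{ell}(2) and Riesz's theorem in $S_1$, the Laplacian is an
isomorphism from $D$ onto $L^2(\F)=V_0\oplus\mathfrak H$. For
$\phi,\theta\in S_1$, \eqref{P} gives
$(\Pj\phi,\Delta\theta)=(\Delta\phi,\theta)$. Hence, by the same lemma,
\begin{equation}\label{PS1}
\Pj\phi\in D,\qquad\Delta\Pj\phi=\Delta\phi,\qquad
\|\Pj\phi\|_{H^2}\le\cF\|\phi\|_{S_1}.
\end{equation}
So $V_2$ is the preimage of $V_0$, while $\mathfrak B_V$ is the preimage of
$\mathfrak H$. This proves the decomposition of $D$. Condition \eqref{NSb} means
that $\omega(t)\in D$. Since $\partial_t\omega(t)\in V_0$, the two equations
\eqref{split} are the projections of \eqref{NSa} onto $V_0$ and $\mathfrak H$.

For the last assertion, the second equation in \eqref{split} gives
\[
\nu(\omega_{\mathfrak B},\Delta\theta)=(u\cdot\nabla\omega,\Pj^\perp\theta)
=-(\omega u,\nabla\Pj^\perp\theta)\qquad\text{for all }\theta\in S_1,
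\]
and $\|\nabla\Pj^\perp\theta\|_{L^4}\le\cF\|\Delta\theta\|$ by \eqref{PS1}. Thus
$\omega_{\mathfrak B}$ is the image of $\omega u$ under a bounded linear map from
$L^{4/3}$ into $V_0$. Since $\omega\in H^1(0,T;L^2)$ and $u\in H^1(0,T;L^4)$, the
product $\omega u$ lies in $H^1(0,T;L^{4/3})$, and the claim follows.
\end{proof}

\end{document}
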